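\documentclass{lmcs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,tikz-cd,hyperref}

\newcommand{\pbpo}{PBPO$^{+}$}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\FinGraph}{\mathbf{FinGraph}}
\newcommand{\FinSet}{\mathbf{FinSet}}
\newcommand{\AR}{\mathcal{A}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\wt}{\mathbf{wt}}
\newcommand{\lw}{\mathrm{lw}}
\newcommand{\rw}{\mathrm{rw}}
\newcommand{\bal}{\mathrm{bal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Mono}{\mathrm{mono}}
\newcommand{\Reg}{\mathrm{rm}}
\newcommand{\jj}{\mathbf{j}}

\begin{document}

\title[Completeness and Undecidability of Weighted Subgraph Counting]{Completeness and Undecidability of Weighted Subgraph Counting for Graph Transformation Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weighted subgraph counting proves termination by showing that a weighted number of occurrences of fixed objects, called tiles, drops in every rewrite step. Overbeek and Endrullis gave sufficient conditions for this, for \pbpo{} rules satisfying an adhesivity assumption. We give a criterion that is sound for every \pbpo{} rule in every locally finite quasitopos, that is implied by their conditions, and that is also necessary if the tiles are twin-free. For multigraphs, twin-free means no parallel edges with equal labels and at most one isolated vertex. Suitable weights for such tiles can therefore be found by linear programming whenever they exist. No decidable criterion is exact for all tiles: one pair of parallel edges per tile makes decreasingness undecidable. We also show that the existence of suitable tiles is undecidable in the twin-free case, and $\Sigma^0_2$-complete in general.
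\end{abstract}

\maketitle

\section{Introduction}

Termination of graph transformation is undecidable~\cite{Plu98}, so termination proofs rely on restricted families of measures. For any such family one wants to know when a given measure decreases, and whether a decreasing measure can be found.

Overbeek and Endrullis~\cite{OE24} proposed measures that count weighted occurrences of finitely many \emph{tiles}. Their main theorem gives sufficient conditions under which a \pbpo{} rule decreases such a measure. These conditions assume a form of adhesivity. They require every tile occurrence that meets the context to be transported intact across the step. They can also hold for one rule and fail for another rule with the same rewrite relation.

In this paper, we replace these conditions by a system of linear inequalities in the weights (Theorem~\ref{thm:main}). This improves on~\cite{OE24} in three respects:
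\begin{enumerate}
\item The criterion is sound for every \pbpo{} rule in every locally finite quasitopos, with no adhesivity assumption. It holds whenever the conditions of~\cite{OE24} do, and it proves termination of systems on which those conditions fail for every choice of tiles.
\item For \emph{twin-free} tiles, which include the tiles of all examples in~\cite[Section~5]{OE24}, the criterion is necessary as well as sufficient. For these tiles it subsumes every other sufficient condition, and it depends only on the rewrite relation.
\item A sound version of the criterion handles antipatterns.
\end{enumerate}
One would like a decidable criterion that is exact for all tiles, together with a procedure that decides whether suitable tiles exist. We prove that neither is possible. For finite multigraphs, the situation is as follows.
\begin{center}
\begin{tabular}{l|l|l}
 & twin-free tiles & arbitrary tiles\\ \hline
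Is a given measure decreasing? & decidable & $\Pi^0_1$-complete\\
Is some measure decreasing? & semi-decidable, undecidable & $\Sigma^0_2$-complete
\end{tabular}
\end{center}

We first fix terminology (Section~\ref{sec:prelim}) and recall quasitoposes and \pbpo{} (Section~\ref{sec:background}). We then develop the criterion (Section~\ref{sec:main}) and apply it to examples (Section~\ref{sec:examples}). The negative results come next (Section~\ref{sec:undecidable}), followed by related work (Section~\ref{sec:related}) and concluding remarks (Section~\ref{sec:conclusion}).

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic Notions}

We write $\Hom$, $\Mono$ and $\Reg$ for the classes of all morphisms, monomorphisms and regular monomorphisms. For a class $\AR$, the set of its members from $A$ to $B$ is $\AR(A,B)$. A category is \emph{locally finite} if its hom-sets are finite. The pullback of a subobject $V$ along $f$ is written $f^{-1}(V)$.

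\begin{defi}[Admissible Class]
A class $\AR$ of morphisms is \emph{admissible} if $sf\in\AR\iff f\in\AR$ for every regular mono $s$ and every $f$ composable with it.
\end{defi}

$\FinGraph$ is the category of finite directed multigraphs with edge labels from a fixed finite set. Two edges are \emph{parallel} if they have the same source and the same target.

\subsection{Termination}

Let $\wt$ map objects to $\nat$. A rule is \emph{decreasing} if $\wt(G)>\wt(H)$ for each of its steps $G\Rightarrow H$, and \emph{non-increasing} if $\wt(G)\geq\wt(H)$ for each of them. If the rules of $\mathcal{T}$ are decreasing and those of $\mathcal{T}'$ are non-increasing, then $\mathcal{T}$ \emph{terminates relative to} $\mathcal{T}'$: every rewrite sequence of $\mathcal{T}\cup\mathcal{T}'$ has only finitely many $\mathcal{T}$-steps.

\section{Background}\label{sec:background}

\subsection{Quasitoposes}

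A \emph{quasitopos} is a locally cartesian closed category with finite limits, finite colimits and a classifier $\Omega$ for regular subobjects. Examples are the functor categories $[\mathbf{I},\FinSet]$ with $\mathbf{I}$ finite, which include $\FinGraph$ and categories of hypergraphs. Another example is the category of finite simple graphs, which is not rm-adhesive~\cite{JLS07}.

\begin{prop}[{\cite{Wyl91}, \cite[Section A2.6]{Joh02}, \cite[Section 28]{AHS90}}]
The following hold in every quasitopos.
\begin{itemize}
\item[(Q1)] Pullback functors preserve finite colimits. In particular, finite jointly epic families are stable under pullback, and $Z\times{-}$ preserves pushouts.
\item[(Q2)] Regular monos are stable under composition, pullback and pushout. If $gf$ is a regular mono, then so is $f$. Pushouts along regular monos are pullbacks.
\item[(Q3)] Every morphism is an epi followed by a regular mono, its \emph{regular image}. This is the least regular subobject through which the morphism factors.
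\item[(Q4)] Regular subobjects of $X$ correspond naturally to morphisms $X\to\Omega$. Hence they are determined by their preimages under any jointly epic family. \qed
\end{itemize}
\end{prop}

\begin{asm}
From now on, $\CC$ is a locally finite quasitopos.
\end{asm}

By (Q4), every object has finitely many regular subobjects. The classes $\Hom$, $\Mono$ and $\Reg$ are admissible, as is every class allowed by~\cite[Assumption~4.4]{OE24}. Local finiteness is no stronger than the $\Reg$-local finiteness that is needed in~\cite{OE24}, because $f\mapsto(1,f)$ embeds $\Hom(A,B)$ into $\Reg(A,A\times B)$.

\begin{lem}\label{lem:pushout}
Let $g:D\to H$ and $w:R\to H$ be a pushout of $u:K\to D$ and $r:K\to R$. Suppose that $u$ factors through a regular subobject $D_0$ of $D$, and put $H_0=D_0+_KR$. Then $H_0\to H$ is a regular mono, and $g^{-1}(H_0)=D_0$.
\end{lem}
\begin{proof}
By pushout pasting, $H$ is the pushout of $D_0\hookrightarrow D$ and $D_0\to H_0$. Now use (Q2).
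\end{proof}

\subsection{\texorpdfstring{\pbpo}{PBPO+}}

We fix an admissible class $\MM$ of permitted matches. The choice $\MM=\Hom$ imposes no restriction.

\begin{defi}[\pbpo{} Rewriting~\cite{OER23}]
A \emph{rule} $\rho$ is a diagram of the shape shown on the left.
\begin{center}
\begin{tikzcd}
L \ar[d,"t_L"'] & K \ar[l,"l"'] \ar[d,"t_K"] \ar[r,"r"] \ar[dl,phantom,"\mathrm{PB}"] & R\\
L' & K' \ar[l,"l'"] &
\end{tikzcd}
\qquad
\begin{tikzcd}
 & & K \ar[d,"u"'] \ar[r,"r"] \ar[dr,phantom,"\mathrm{PO}"] & R \ar[d,"w"]\\
L \ar[r,"m"] \ar[d,equals] \ar[dr,phantom,"\mathrm{PB}"] & G_L \ar[d,"\alpha"] & G_K \ar[l,"g_L"'] \ar[d,"u'"] \ar[r,"g_R"'] \ar[dl,phantom,"\mathrm{PB}"] & G_R\\
L \ar[r,"t_L"'] & L' & K' \ar[l,"l'"] &
\end{tikzcd}
\end{center}
A \emph{host} for $\rho$ is a triple $G=(G_L,m,\alpha)$ with $m\in\MM$ for which the leftmost square of the right diagram is a pullback. It induces the \emph{step} $G_L\Rightarrow G_R$ shown there. Here $u$ is the unique morphism with $u'u=t_K$, and the square $u'\circ u=t_K\circ 1_K$ is a pullback~\cite[Lemma~15]{OER23}.
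\end{defi}

With regular monic matching, every SqPO, AGREE, PBPO or left-linear DPO rule has the same rewrite relation as some \pbpo{} rule~\cite[Theorem~73]{OER23}. Our results therefore apply to those formalisms too.

\section{Decreasingness by Balancing Supports}\label{sec:main}

We use the measures of~\cite{OE24}.

\begin{defi}[Weighted Tiles]
Let $\TT$ be a finite set of objects, called \emph{tiles}. Each tile $T$ has a weight $\omega(T)\in\nat$ and an admissible class $\AR_T$. An \emph{occurrence} of $T$ in $X$ is a member of $\AR_T(T,X)$, and its weight is $\omega(T)$. The total weight of the occurrences in $X$ is
\[
\wt(X)=\sum_{T\in\TT}\omega(T)\cdot|\AR_T(T,X)|.
\]
\end{defi}

Fix weighted tiles and a rule $\rho$. The idea is to assign to each occurrence, before or after a step, the least part of the host that is needed to produce it. The drop in weight then splits into one \emph{balance} for each part (Section~\ref{sec:supports}). Only small parts can have a negative balance (Section~\ref{sec:tests}). Conversely, a part with a negative balance can be replicated until it outweighs everything else, provided that no tile can occupy two replicas at once (Section~\ref{sec:blowup}). These three facts give the main result (Section~\ref{sec:result}).

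\subsection{Supports}\label{sec:supports}

\begin{defi}[Subhost]
A \emph{subhost} $S\leq G$ is a regular subobject $s:S_L\hookrightarrow G_L$ such that $m=sm_S$ for some $m_S$. A host is \emph{minimal} if it has no proper subhost.
\end{defi}

The triple $(S_L,m_S,\alpha s)$ is itself a host, by the pullback lemma and the admissibility of $\MM$. It therefore has its own objects $S_K$ and $S_R$. Every host has exactly one minimal subhost, the regular image of $m$. If $t_L$ is a regular mono, then so is $m$. In that case the only minimal host is $L$, and its step is $L\Rightarrow R$.

\begin{lem}\label{lem:subhost}
Let $S\leq G$. Then $S_K=g_L^{-1}(S_L)$, and $S_R$ is a regular subobject of $G_R$ through which $w$ factors. Moreover, let $t:T\to G_R$, and let $x:X\to G_K$ be the pullback of $t$ along $g_R$. Then $t$ factors through $S_R$ iff $g_Lx$ factors through $S_L$.
\end{lem}
\begin{proof}
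The pullback lemma gives $S_K=g_L^{-1}(S_L)$. By its uniqueness, $u$ is the composite $K\to S_K\hookrightarrow G_K$. By Lemma~\ref{lem:pushout}, $S_R$ is a regular subobject of $G_R$ with $g_R^{-1}(S_R)=S_K$, and $w$ factors through it by construction.

If $t$ factors through $S_R$, then so does $g_Rx$. So $x$ factors through $S_K$, and $g_Lx$ factors through $S_L$.

Conversely, suppose that $g_Lx$ factors through $S_L$, so that $x$ factors through $S_K$. Then the pullbacks of $g_R$ and $w$ along $t$ both factor through $t^{-1}(S_R)$. They are jointly epic by (Q1). So the regular mono $t^{-1}(S_R)\hookrightarrow T$ is epic, and hence an isomorphism.
\end{proof}

\begin{defi}[Support and Balance]
The \emph{support} of an occurrence $t:T\to G_L$ is the regular image of $[m,t]:L+T\to G_L$. The \emph{support} of an occurrence $t:T\to G_R$ is the regular image of $[m,g_Lx]:L+X\to G_L$, with $x$ as in Lemma~\ref{lem:subhost}. An occurrence is \emph{spanning} if its support is all of $G$.

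Let $\lw(G)$ and $\rw(G)$ be the total weights of the spanning occurrences in $G_L$ and in $G_R$, respectively. The \emph{balance} of $G$ is $\bal(G)=\lw(G)-\rw(G)$.
\end{defi}

By (Q3) and Lemma~\ref{lem:subhost}, the support of $t$ is the least $S\leq G$ such that $t$ factors through $S_L$, respectively $S_R$.

\begin{lem}\label{lem:sum}
For every host $G$, we have $\wt(G_L)=\sum_{S\leq G}\lw(S)$ and $\wt(G_R)=\sum_{S\leq G}\rw(S)$. Hence
\[
\wt(G_L)-\wt(G_R)=\sum_{S\leq G}\bal(S).
\]
\end{lem}
\begin{proof}
Let $S\leq G$. By admissibility, composition with $S_R\hookrightarrow G_R$ is a bijection from the occurrences in $S_R$ to the occurrences in $G_R$ whose support is contained in $S$. The subhosts of $S$ are the subhosts of $G$ below $S$, so this bijection preserves supports. Thus the occurrences in $G_R$ with support exactly $S$ have total weight $\rw(S)$. The same argument applies to $G_L$.
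\end{proof}

\subsection{Restricting to Small Hosts}\label{sec:tests}

\begin{lem}\label{lem:jointly}
In every step, $g_R$ and $u'$ are jointly monic.
\end{lem}
\begin{proof}
Let $a,b:Z\to G_K$ satisfy $g_Ra=g_Rb$ and $u'a=u'b$. Let $W$ be the regular image of
\[
[(1,a),\,1\times u]:Z+(Z\times K)\to Z\times G_K .
\]
Apply Lemma~\ref{lem:pushout} to the product of $Z$ with the pushout of the step. It shows that $W$ is the preimage of a subobject under $1\times g_R$. Since $(1,a)$ factors through $W$ and $g_Ra=g_Rb$, so does $(1,b)$.

Pull the jointly epic pair $Z\to W\leftarrow Z\times K$ back along $(1,b)$. This gives a jointly epic pair into $Z$. It consists of the equalizer of $a$ and $b$, and the pullback $z$ of $u$ along $b$. Write $bz=uk$. Then $u'az=u'bz=t_Kk$. Because the square $u'\circ u=t_K\circ1_K$ is a pullback, it follows that $az=uk=bz$. So $a$ and $b$ agree on a jointly epic pair, and $a=b$.
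\end{proof}

\begin{defi}[Test Host]
A host $S$ is a \emph{test host} if it is minimal, or if its match extends to an epi $L+X\to S_L$, where $X$ is a subobject of $T\times K'$ for some tile $T$.
\end{defi}

\begin{lem}\label{lem:test}
If $S_R$ has a spanning occurrence, then $S$ is a test host. In particular, every other host has a nonnegative balance.
\end{lem}
\begin{proof}
Let $t:T\to S_R$ be spanning, and let $x:X\to S_K$ and $y:X\to T$ be the projections of the pullback of $t$ and $g_R$. Then $[m,g_Lx]:L+X\to S_L$ is epic. If two morphisms into $X$ agree after $y$ and after $u'x$, then they agree after $g_Rx=ty$, and hence after $x$ by Lemma~\ref{lem:jointly}. So they are equal. Thus $(y,u'x):X\to T\times K'$ is monic.
\end{proof}

If every object has finitely many subobjects and finitely many epic quotients, then there are finitely many test hosts up to isomorphism. This holds in all the example categories of Section~\ref{sec:background}.

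\subsection{Blowing Up Hosts}\label{sec:blowup}

A \emph{coatom} of $U$ is a maximal proper regular subobject. For a regular subobject $V$ of $U$ and $n\geq1$, the \emph{$n$-fold amalgam of $U$ over $V$} is the colimit $A$ of $n$ copies of $U$ glued along $V$. It has coprojections $\iota_1,\dots,\iota_n:U\to A$ and a fold map $\nabla:A\to U$ with $\nabla\iota_j=1$. The $\iota_j$ are split monos, and therefore regular.

\begin{defi}[Twin-Free]
A tile $T$ is \emph{twin-free} if, for every object $U$, every coatom $V$ of $U$ and every $n\geq 1$, each occurrence of $T$ in the $n$-fold amalgam of $U$ over $V$ factors through a coprojection.
\end{defi}

Example~\ref{ex:twinfree} spells this out for graphs.

\begin{lem}\label{lem:amalgam}
Let $A$ be the $n$-fold amalgam of $U$ over $V$, and let $f:Z\to U$.
\begin{enumerate}
\item For $i\neq j$, we have $\iota_if=\iota_jf$ iff $f$ factors through $V$.
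\item If $f$ factors through $V$, then the pullback of $\nabla$ along $f$ is an isomorphism.
\item If $V$ and $W$ are distinct coatoms of $U$, then $\nabla^{-1}(W)$ is a coatom of $A$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) If $f$ factors through $V$, the equation is clear. For the converse, map $A$ to $U+_VU$ by sending copy $i$ to the first copy and all others to the second. This pushout is a pullback by (Q2), so $f$ factors through $V$.

(2) Pulling back along $f$ turns the diagram that defines $A$ into a connected diagram of identities on $Z$. The colimit is preserved by (Q1).

(3) The subobject $\nabla^{-1}(W)$ is proper, because its preimage under $\iota_1$ is $W$. Let $Y$ be a regular subobject containing it. Each $Y_j=\iota_j^{-1}(Y)$ contains $W$, so it is $W$ or $U$. The intersection $Y_j\cap V$ does not depend on $j$, and $W\cap V\neq V$. So all $Y_j$ are $W$, or all are $U$. By (Q4), $Y$ is $\nabla^{-1}(W)$ or $A$.
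\end{proof}

\begin{lem}[Blow-Up]\label{lem:blowup}
Suppose that all tiles are twin-free. Let $S$ be a host with exactly $k\geq1$ maximal proper subhosts. Then for every $n\geq1$ there is a host $G$ with
\[
\wt(G_L)-\wt(G_R)\;\leq\; n^k\,\bal(S)+n^{k-1}\,\wt(S_L).
\]
\end{lem}
\begin{proof}
Let $S=(S_L,m,\alpha)$. Its maximal proper subhosts $V_1,\dots,V_k$ are coatoms of $S_L$. Put $U_0=S_L$ and $\pi_0=1$. For $i=1,\dots,k$, let $U_i$ be the $n$-fold amalgam of $U_{i-1}$ over $\pi_{i-1}^{-1}(V_i)$, with coprojections $\iota_{i,j}$ and fold map $\nabla_i$. Put $\pi_i=\pi_{i-1}\nabla_i$.

Each $\pi_i$ is a split epi, so distinct subobjects have distinct preimages under it. By induction and Lemma~\ref{lem:amalgam}(3), the subobjects $\pi_{i-1}^{-1}(V_i),\dots,\pi_{i-1}^{-1}(V_k)$ are therefore distinct coatoms of $U_{i-1}$.

\emph{The host.} Put $m_0=m$ and $m_i=\iota_{i,1}m_{i-1}$. These morphisms lie in $\MM$ by admissibility. Since $\pi_{i-1}m_{i-1}=m$, the morphism $m_{i-1}$ factors through $\pi_{i-1}^{-1}(V_i)$. So $m_i=\iota_{i,j}m_{i-1}$ for all $j$. By Lemma~\ref{lem:amalgam}(2), the square $\nabla_i\circ m_i=m_{i-1}\circ1_L$ is a pullback. Pasting these squares shows that $G=(U_k,m_k,\alpha\pi_k)$ is a host.

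\emph{A lower bound for $G_R$.} For $\jj\in\{1,\dots,n\}^k$, put $\sigma_\jj=\iota_{k,j_k}\cdots\iota_{1,j_1}$. Then $\pi_k\sigma_\jj=1$ and $\sigma_\jj m=m_k$. So $\sigma_\jj$ is a subhost of $G$ isomorphic to $S$.

These $n^k$ subhosts are distinct. Indeed, two sections of $\pi_k$ that represent the same subobject are equal. Suppose that $\sigma_\jj=\sigma_{\jj'}$, and that $i$ is the least index with $j_i\neq j_i'$. Composing with $\nabla_{i+1}\cdots\nabla_k$ gives $\iota_{i,j_i}\sigma=\iota_{i,j'_i}\sigma$ for a section $\sigma$ of $\pi_{i-1}$. By Lemma~\ref{lem:amalgam}(1), $\sigma$ factors through $\pi_{i-1}^{-1}(V_i)$. So the identity of $S_L$ factors through $V_i$, a contradiction. As weights are nonnegative, Lemma~\ref{lem:sum} yields
\[
\wt(G_R)\geq n^k\,\rw(S).
\]

\emph{An upper bound for $G_L$.} Applying twin-freeness and admissibility $k$ times shows that every occurrence in $U_k$ has the form $\sigma_\jj t$, for an occurrence $t$ in $S_L$. If $t$ is not spanning, then it factors through some $V_i$. In that case $\sigma_\jj t$ does not depend on $j_i$, by Lemma~\ref{lem:amalgam}(1). So a spanning $t$ accounts for at most $n^k$ occurrences, and any other $t$ for at most $n^{k-1}$. Hence
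\[
\wt(G_L)\leq n^k\,\lw(S)+n^{k-1}\,\wt(S_L). \qedhere
\]
\end{proof}

\subsection{The Main Result}\label{sec:result}

\begin{defi}[Balance Criterion]
The rule $\rho$ is \emph{weakly balanced} if $\bal(S)\geq0$ for all test hosts $S$. It is \emph{strictly balanced} if, in addition, $\bal(S)>0$ for all minimal hosts $S$.
\end{defi}

For the comparison with~\cite{OE24}, we use two consequences of the conditions of their main theorem~\cite[Theorem~4.24]{OE24}. In that theorem, all occurrences and matches come from a single class. The first consequence is its conclusion: $\rho$ is decreasing in the strict case, and non-increasing in the weak case. The second is the following property of every step~\cite[Theorem~4.23]{OE24}.
\begin{quote}
($*$) There is a tile-preserving injection $\xi$ from the occurrences in $G_R$ that do not factor through $w$ to the occurrences in $G_L$, such that $\xi(t)=g_Ly$ for some $y$ with $g_Ry=t$.
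\end{quote}

\begin{thm}[Decreasingness by Balancing]\label{thm:main}
Let $\rho$ be any \pbpo{} rule in a locally finite quasitopos, and let weighted tiles be given.
\begin{enumerate}
\item If $\rho$ is strictly (weakly) balanced, then it is decreasing (non-increasing).
\item If all tiles are twin-free and $\rho$ is decreasing (non-increasing), then it is strictly (weakly) balanced.
\item If $\rho$ meets the strict (weak) conditions of~\cite[Theorem~4.24]{OE24}, then it is strictly (weakly) balanced, whether or not the tiles are twin-free.
\end{enumerate}
\end{thm}
\begin{proof}
(1) By Lemma~\ref{lem:test}, all balances are nonnegative. Every host has a minimal subhost, so the claim follows from Lemma~\ref{lem:sum}.

For (2) and (3), note that $\bal(S)=\wt(S_L)-\wt(S_R)$ if $S$ is minimal. So minimal hosts have balances of the required sign. Now let $S$ be non-minimal.

(2) Suppose that $\bal(S)\leq-1$. Lemma~\ref{lem:blowup} with $n=\wt(S_L)+1$ gives a step that increases the weight, a contradiction.

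(3) Let $t$ be a spanning occurrence in $S_R$. It does not factor through $w$, because $w$ factors through $S'_R$ for every $S'\leq S$. So ($*$) provides $\xi(t)=g_Ly$ with $g_Ry=t$. Suppose that $\xi(t)$ factors through $S'_L$ for some $S'\leq S$. Then $y$ factors through $S'_K$, so $t$ factors through $S'_R$, and $S'=S$. Thus $\xi$ maps spanning occurrences injectively to spanning occurrences of the same tile. Hence $\bal(S)\geq0$, and this holds even for each tile separately.
\end{proof}

\begin{cor}[Termination by Balancing]\label{cor:termination}
If the rules of $\mathcal{T}$ are strictly balanced and those of $\mathcal{T}'$ are weakly balanced, then $\mathcal{T}$ terminates relative to $\mathcal{T}'$. \qed
\end{cor}

\begin{cor}\label{cor:decide}
Let $\CC$ be $[\mathbf{I},\FinSet]$ with $\mathbf{I}$ finite, or the category of finite simple graphs. Let all classes be among $\Hom$, $\Mono$ and $\Reg$. Given finite rule sets $\mathcal{T},\mathcal{T}'$ and twin-free tiles, one can decide
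\begin{enumerate}
\item whether given weights make $\mathcal{T}$ decreasing and $\mathcal{T}'$ non-increasing; and
\item whether such weights exist.
\end{enumerate}
\end{cor}
\begin{proof}
The finitely many test hosts, their steps and the supports of all occurrences can be computed. Each balance is an integer linear form in the weights. By Theorem~\ref{thm:main}, the suitable weights are the solutions in $\nat$ of a finite system of homogeneous linear inequalities. Solvability over the nonnegative rationals is a linear programming problem, and rational solutions can be scaled to integer ones.
\end{proof}

\begin{rem}
The theorem of~\cite{OE24} is stated for categories with pullbacks in which the pushout of the rule has a suitable adhesivity property. Its intended instances are the rm-adhesive quasitoposes, and these are covered by Theorem~\ref{thm:main}. We make no claim about categories that are not quasitoposes.
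\end{rem}

\subsection{Antipatterns}

Remark~6.2 of~\cite{OE24} asks for a way to count only those occurrences that lack certain extensions. Equip each tile $T$ with finitely many \emph{antipatterns} $a:T\to N$. An occurrence $t:T\to X$ is \emph{blocked} if $t=t'a$ for an antipattern $a$ and some $t'\in\AR_T(N,X)$. Let $\wt^-(X)$ be the total weight of the unblocked occurrences.

For $S\leq G$, let $\bal(S,G)$ be the weight of the unblocked occurrences in $G_L$ with support $S$, minus the corresponding weight for $G_R$. Call $S\leq G$ a \emph{test pair} if $S$ is a test host and $S_L\hookrightarrow G_L$ extends to an epi $S_L+N_1+\dots+N_j\to G_L$. Here the $N_i$ are codomains of antipatterns, and $j$ is at most the number of occurrences in $S_L$. In the categories of Corollary~\ref{cor:decide}, there are finitely many test pairs up to isomorphism.

\begin{prop}\label{prop:anti}
If $\bal(S,G)\geq0$ for all test pairs, then $\rho$ is non-increasing for $\wt^-$. If the inequality is also strict whenever $S$ is minimal, then $\rho$ is decreasing for $\wt^-$.
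\end{prop}
\begin{proof}
For every host $G$, we have $\wt^-(G_L)-\wt^-(G_R)=\sum_{S\leq G}\bal(S,G)$. If $S$ is not a test host, then $\bal(S,G)\geq0$ by Lemma~\ref{lem:test}.

Otherwise, choose a blocking morphism $N_i\to G_L$ for each blocked occurrence in $G_L$ with support $S$. Let $G'$ be the regular image of $S_L+N_1+\dots+N_j\to G_L$. Then $S\leq G'$ is a test pair. An occurrence with support $S$ is blocked in $G'_L$ iff it is blocked in $G_L$. An occurrence that is blocked in $G'_R$ remains blocked in $G_R$. Hence $\bal(S,G)\geq\bal(S,G')$, and both claims follow.
\end{proof}

\section{Examples}\label{sec:examples}

From here on, unless stated otherwise, $\CC=\FinGraph$ and occurrences are monos. Counting homomorphisms gives no further measures. Every homomorphism is uniquely a quotient map followed by a mono, so counting homomorphisms from $T$ amounts to counting monos from all quotients of $T$.

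\begin{exa}[Twin-Free Tiles]\label{ex:twinfree}
A coatom of a multigraph omits one edge or one isolated vertex, and an amalgam replicates that item. A mono fails to factor through a coprojection exactly when it hits two replicas. So \emph{a tile is twin-free iff it has no parallel edges with equal labels and at most one isolated vertex}. For the ``only if'' direction, observe that a tile with two such items is itself a $2$-fold amalgam. The same description holds for hypergraphs, with hyperedges in place of edges.

In the category of finite simple graphs, a coatom omits one vertex. Suppose that we count regular monos, that is, induced subgraphs. Then a tile is twin-free iff it has no two non-adjacent vertices whose transposition is an automorphism.
\end{exa}

\begin{exa}[Equivalent Rules]
Example~5.5 of~\cite{OE24} presents two rules with the same rewrite relation. With a directed $2$-cycle as the tile, the conditions of~\cite{OE24} hold for only one of them. This raises the question of how to pick a good representative from each equivalence class. For the balance criterion with twin-free tiles, the choice is irrelevant: by Theorem~\ref{thm:main}, equivalent rules are balanced for the same weights. In particular, both rules of that example are strictly balanced.
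\end{exa}

\begin{nota}
For a word $v$, let $P(v)$ be the directed path whose edge labels spell $v$. A string rule $v\to v'$ stands for the DPO rule $P(v)\leftarrow K\to P(v')$ with monic matching, where $K$ consists of the two end vertices. The inner vertices of $P(v)$ are deleted, so they may have no further incident edges.
\end{nota}

\begin{exa}[Trading One Tile for Another]\label{ex:trade}
Consider the rules
\[
qa\to pbca,\qquad pb\to q .
\]
Give the tiles $P(qa)$, $P(pb)$ and $P(pba)$ the weights $2$, $1$ and $2$. Occurrences that avoid the deleted and created items cancel in every balance. The first rule destroys one $P(qa)$ and creates one $P(pb)$, both with minimal support. The second rule destroys one $P(pb)$ with minimal support. In addition, for each $a$-edge that continues its match to a further vertex, it destroys a $P(pba)$ and creates a $P(qa)$ with the same support. So minimal hosts have balance $1$, and all other hosts have balance $0$. The system terminates.

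The conditions of~\cite{OE24} cannot remove either rule, \emph{whatever tiles are used}. To see this, assume that they hold, strictly for at least one rule. Fix a tile $T$, counted by monos or by homomorphisms, and let $[v]$ be its number of occurrences in $P(v)$. Put
\[
d(T)=([qa]-[pbca])+([pb]-[q]).
\]
The sum $\sum_T\omega(T)d(T)$ is the total weight lost in the two minimal steps, so it is positive. We show that, on the contrary, $d(T)\leq0$ for every tile.
\begin{itemize}
\item Suppose that $T$ has a $q$-edge. By the proof of Theorem~\ref{thm:main}(3), non-minimal hosts have a nonnegative balance for $T$ alone. Lemma~\ref{lem:sum} for the step $P(pba)\Rightarrow P(qa)$ gives $[pba]-[qa]\geq[pb]-[q]$. So $d(T)\leq[pba]-[pbca]=0$.
\item Suppose that $T$ has edges, but no $q$-edge. Then one of $[qa]$ and $[pb]$ is zero, and the other is at most $[pbca]$.
\item Suppose that $T$ consists of $n$ vertices only. Then $d(T)=2\cdot3^n-5^n-2^n$ for homomorphisms, and the same expression with falling powers for monos. Both are at most $0$.
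\end{itemize}
\end{exa}

\begin{exa}[An Antipattern]
Consider the rule that adds a loop to an isolated vertex~\cite[Remark~6.2]{OE24}. Use a single vertex as the tile, with weight $1$, and a loop on it as the antipattern. The matched vertex is unblocked before the step and blocked after it. Every other vertex keeps its status. So $\bal(S,G)=1$ for minimal $S$, and $\bal(S,G)=0$ otherwise. The rule terminates by Proposition~\ref{prop:anti}.
\end{exa}

\begin{exa}[Twins Matter]
Consider the rule that relabels an $a$-loop to a $b$-loop, in any context. Take one-vertex tiles with the loops $\{a\}$, $\{b,c\}$ and $\{a,c,c\}$, and give them the weights $2$, $1$ and $1$. If the matched vertex has $x$ loops labeled $c$, then the weight drops by $2-x+x(x-1)=(x-1)^2+1$. So the rule is decreasing. Yet the host that consists of the pattern and one $c$-loop has balance $-1$.
\end{exa}

\section{Undecidability}\label{sec:undecidable}

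The last example shows that Theorem~\ref{thm:main}(2) needs its hypothesis. We now show that no other decidable criterion avoids this, and we then turn to the problem of finding tiles. We use the following classical results.
\begin{itemize}
\item Every recursively enumerable $W\subseteq\nat$ has the form $\{t\mid\exists x\in\nat^n.\ f(t,x)=0\}$ for an integer polynomial $f$ that can be computed from an index of $W$. One can take $f$ to be a sum of squares of degree at most $4$~\cite{Mat93}.
\item It is undecidable whether a Turing machine is \emph{mortal}, that is, whether it halts from every state and every bi-infinite tape~\cite{Hoo66}. By K\"onig's lemma, the runs of a mortal machine have bounded length.
\item The set of indices of finite recursively enumerable sets is $\Sigma^0_2$-complete~\cite{Soa87}.
\end{itemize}
Steps can be enumerated and weights can be computed. So decreasingness of a given measure is in $\Pi^0_1$, and the existence of a decreasing measure is in $\Sigma^0_2$.

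\subsection{Checking a Measure}

\begin{thm}\label{thm:check}
Let $\rho$ relabel an $a$-loop to a $b$-loop, in any context. There are a label set and a finite tile set for which the set of weights that make $\rho$ decreasing is $\Pi^0_1$-complete. Each tile is connected and has at most six edges, with at most one parallel pair.
\end{thm}
\begin{proof}
Take a sum of squares $f(t,x_1,\dots,x_n)$ of degree at most $4$ that defines a $\Sigma^0_1$-complete set $W$. Given $t$, expand $f$ in falling powers:
\[
f(t,x)=\sum_{|\gamma|\leq4}c_\gamma\,x^{\underline{\gamma}},\qquad x^{\underline{\gamma}}=\prod_i x_i(x_i-1)\cdots(x_i-\gamma_i+1),\qquad c_\gamma\in\mathbb{Z}.
\]
The labels are $a,b,1,\dots,n$. Let $T_\gamma$ be the star with $\gamma_i$ edges labeled $i$, for each $i$, directed from the center to distinct leaves. For an edge $e$ of $T_\gamma$ and $j\in\{1,\dots,n\}$, obtain $T_{\gamma,e,j}$ by adding a $j$-edge parallel to $e$. A superscript $a$ or $b$ adds a loop with that label at the center. The tiles and weights are
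\[
\omega(T^a_\gamma)=\max(c_\gamma,0),\qquad \omega(T^b_\gamma)=\max(-c_\gamma,0),\qquad \omega(T^a_{\gamma,e,j})=|c_\gamma|,
\]
where the weights of isomorphic tiles are added up.

Consider a step at a vertex $v$ of a graph $G$. Let $\#T$ be the number of monos $T\to G$ that send the center to $v$. The step removes one $a$-loop and adds one $b$-loop at $v$, so the weight drops by
\[
\Delta=\sum_\gamma\Big(c_\gamma\,\#T_\gamma+|c_\gamma|\sum_{e,j}\#T_{\gamma,e,j}\Big).
\]
For each vertex other than $v$ that receives a numerically labeled edge from $v$, mark one such edge. Let $x_i$ be the number of marked $i$-edges. Exactly $x^{\underline\gamma}$ of the monos counted by $\#T_\gamma$ use only marked edges. Any other one sends some edge $e$ to an unmarked edge, and the marked edge parallel to it extends the mono to some $T_{\gamma,e,j}$. Therefore
\[
0\leq\#T_\gamma-x^{\underline\gamma}\leq\sum_{e,j}\#T_{\gamma,e,j},
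\]
and so $\Delta\geq f(t,x)$. Equality holds if $G$ has no parallel edges, and every $x\in\nat^n$ arises from such a graph. As $f\geq0$, the rule is decreasing iff $t\notin W$.
\end{proof}

\subsection{Finding Twin-Free Tiles}

In the two remaining theorems, the label set is part of the input.

\begin{thm}\label{thm:findtf}
The following problem is semi-decidable but undecidable: given a finite set of rules, are there weighted twin-free tiles for which all rules are decreasing? It remains undecidable for injective DPO rules. In particular, there is no computable bound on the size of the tiles that are needed.
\end{thm}
\begin{proof}
For semi-decidability, enumerate the twin-free tile sets and apply Corollary~\ref{cor:decide}. A computable size bound would turn this into a decision procedure.

For undecidability, let $M$ be a Turing machine with tape alphabet $\Gamma$. We consider words $uqv$, where $q$ is a state, $v$ is a word over $\Gamma\cup\{\bot\}$, and $u$ is a word over a barred copy of this alphabet. A transition that reads $a$ in state $q$, writes $b$ and enters $q'$ yields
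\[
qa\to\bar bq'\ \text{ if it moves right},\qquad \bar cqa\to q'cb\ \ (c\in\Gamma)\ \text{ if it moves left}.
\]
For all $q$ and all $c\in\Gamma$, we add the rules $q\bot\to qc\bot$ and $\bar\bot q\to\bar\bot\bar cq$, which guess a new tape cell.

We read these as graph rules, except that barred edges of $P(uqv)$ point to the left. Thus $P(uqv)$ consists of a \emph{head} edge labeled $q$ and two \emph{rays}, which lead away from the source and from the target of the head.

If $M$ is not mortal, then some $P(\bar\bot q\bot)$ starts an infinite derivation, so no decreasing measure exists.

Suppose now that $M$ is mortal. In any derivation on words, the transition steps form a run of $M$, and at most two guessing steps occur in a row. So derivations have bounded length. Hence only finitely many nonempty sequences $\sigma$ of rules can be applied in succession to some word.

Each such $\sigma$ has a word $w_\sigma$ such that $\sigma$ applies to $uqv$ iff $w_\sigma$ is a factor of $uqv$. For a single rule $\pi:\ell\to\ell'$, this word is $\ell$. The sequence $\pi\sigma$ is applicable iff $\sigma$ is applicable and $w_\sigma$ agrees with $\ell'$ on their overlap, when the state letters are aligned. In that case $w_{\pi\sigma}=u\ell v$, where $u$ and $v$ are the parts of $w_\sigma$ that overhang $\ell'$.

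Let $\wt(G)$ be the number of pairs $(\sigma,t)$ such that $t:P(w_\sigma)\to G$ is injective on the vertices of each ray. This is a weighted count of monos from quotients of the graphs $P(w_\sigma)$. These quotients have no isolated vertices. Their equally labeled edges lie on a common ray, and so have distinct sources. Hence they are twin-free.

Consider a step $G\Rightarrow H$ by a rule $\pi:\ell\to\ell'$. Every new edge other than the new head starts in a fresh vertex, and no old edge touches a fresh vertex. We map each pair $(\sigma,t)$ for $H$ to a pair for $G$.
\begin{itemize}
\item Suppose that $t$ sends the head to an old edge. Then both rays stay among the old edges. So $(\sigma,t)$ is also a pair for $G$, and its head is not the matched head.
\item Suppose that $t$ sends the head to the new head. Then each ray of $t$ follows the corresponding ray of $P(\ell')$, and may continue from the end vertex along old edges. So $\pi\sigma$ is applicable, and these continuations extend the match to a homomorphism $t':P(w_{\pi\sigma})\to G$. It is injective on each ray, because the continuations avoid the deleted inner vertices of $P(\ell)$. We map $(\sigma,t)$ to $(\pi\sigma,t')$, from which it can be recovered.
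\end{itemize}
This map is injective. Its image misses the pair that consists of $\pi$ and the match. So $\wt(G)>\wt(H)$.
\end{proof}

\subsection{Finding Arbitrary Tiles}

Theorem~\ref{thm:check} leaves open the possibility that any decreasing measure can be exchanged for one whose decrease is easy to certify. The next theorem rules this out.

\begin{thm}\label{thm:sigma2}
The following problem is $\Sigma^0_2$-complete: given a finite set of \pbpo{} rules, are there weighted tiles for which all rules are decreasing?
\end{thm}
\begin{proof}
From a recursively enumerable set $W$, we construct rules that have a decreasing measure iff $W$ is finite.

\emph{The equations.} We use equations $z=xy+v+c$ over $\nat$, with four distinct variables and a constant $c\in\{0,1\}$. With fresh $x_1,y_1,x_2,y_2$, the pair $z=x_1y_1+v$, $v=x_2y_2+z$ expresses $z=v$. Imposing $x_1=y_1$ on such a pair expresses $x_1=0$. With copies and zero available, we can express $1$, sums and products, and so any Diophantine equation.

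We can therefore compute a system of $s$ such equations with a variable $n$ whose values in solutions are exactly the numbers $2t$ with $t\in W$. We arrange that one equation is $n=g\cdot o+h$, where the other equations force $o=1$ and do not contain $g$ or $h$.

\emph{The program.} For every variable $\zeta$, there are two registers $\zeta$ and $\zeta'$ that hold tokens. A configuration is \emph{clean} if all primed registers are empty. The states are $Z$ and $A_k,B_k,C_k$ for $1\leq k\leq s$. In the following table, $z=xy+v+c$ is the $k$-th equation, and $x\mapsto x'$ moves one token.
\begin{center}
\begin{tabular}{r|l|l|l}
 & states & tests & moves\\ \hline
1 & $A_k\to B_k$ & $y'=0$ & $x\mapsto x'$\\
2 & $B_k\to B_k$ & & $y\mapsto y'$, $z\mapsto z'$\\
3 & $B_k\to A_k$ & $y=0$ & \\
4 & $A_k\to A_k$ & & $y'\mapsto y$\\
5 & $A_k\to A_k$ & & $v\mapsto v'$, $z\mapsto z'$\\
6 & $A_k\to C_k$ & $x=v=0$, $z=c$ & \\
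7 & $C_k\to C_k$ & & $\zeta'\mapsto\zeta$, for any variable $\zeta$\\
8 & $C_k\to A_{k+1}$ $(k<s)$ & clean & \\
9 & $C_s\to A_1$ & clean & $h\mapsto g$, twice\\
10 & $C_s\to Z$ & clean, $h=0$ & \\
11 & $Z\to Z$ & & $g\mapsto h$\\
12 & $Z\to A_1$ & clean, $g=1$ &
\end{tabular}
\end{center}

A configuration is encoded as a graph with one vertex. It has one loop labeled by the state, and one loop for each token, labeled by its register. Each instruction becomes a \pbpo{} rule. The pattern $L$ has the state loop, the loops to be moved and the loops demanded by the tests. The interface $K$ is the bare vertex, and $R$ has the updated loops. The types $L'$ and $K'$ add one loop for each untested register. The steps of these rules are exactly the steps of the program.

\emph{Suppose that $W$ is infinite,} and that $\wt$ is decreasing. Choose a solution in which $n\geq2$ exceeds the number of edges of every tile. It remains a solution for any $g,h$ with $g+h=n$. For $0\leq i\leq n$, let $F(i)$ be the weight of the clean configuration in state $A_1$ that holds this solution with $g=i$. Then $F$ is a polynomial in $i$ of degree less than $n$.

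From such a configuration, instructions 1--8 can verify each equation in turn and restore the registers. After that, instruction 9 leads from $i$ to $i+2$ if $i+2\leq n$, and instructions 10--12 lead from $n$ to $1$. Since $n$ is even,
\[
F(0)>F(2)>\dots>F(n)>F(1)>F(3)>\dots>F(n-1).
\]
So $F-\frac12(F(n)+F(1))$ changes sign $n$ times, which contradicts the bound on its degree.

\emph{Suppose that $W$ is finite.} Choose $n_0\geq1$ such that $n\leq n_0$ in all solutions. Interpolate $i\mapsto(-1)^in_0-i$ on $\{0,\dots,n_0\}$ and clear denominators. This gives an integer polynomial $Q$ with
\[
Q(i)>Q(i+2)\ \text{ for } 0\leq i\leq n_0-2,\qquad Q(i)>Q(1)\ \text{ for even } i\in\{0,\dots,n_0\}.
\]
Let $N$ be the total number of tokens, which no instruction changes. Choose an integer polynomial $\lambda$ such that $\lambda(N)>2|Q(i)|$ whenever $0\leq i\leq N+1$.

Write $\hat\zeta=\zeta+\zeta'$, and let $\varepsilon_k=\hat z-\hat x\hat y-\hat v-c$ be the error in the $k$-th equation. Define
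\[
D=\begin{cases}z-x\hat y-v-c&\text{in state }A_k,\\ z-x\hat y-y-v-c&\text{in state }B_k,\\ 0&\text{in state }C_k.\end{cases}
\]
In these three states, put
\[
\Phi=\sum_{j<k}\varepsilon_j^2+(\varepsilon_k-D)^2,\qquad \nu=\lambda(N)\,\Phi+Q(\hat g).
\]
In state $Z$, put $\nu=Q(1)$.

Instructions 1--7 preserve $D$ and all totals $\hat\zeta$, and therefore $\nu$. In a clean configuration in state $A_k$, we have $D=\varepsilon_k$. Hence instructions 8 and 12 preserve $\nu$, and so does instruction 11.

Before instruction 9 or 10, we have $\Phi=\sum_{j\leq s}\varepsilon_j^2$. Afterwards, $\nu$ equals $Q(g+2)$ or $Q(1)$, respectively, where $g$ denotes the old value. If $\Phi\geq1$, then $\nu$ drops by the choice of $\lambda$. If $\Phi=0$, then the registers hold a solution, so $g+h$ is even and at most $n_0$. Then $\nu$ drops by the choice of $Q$.

Let the \emph{stage} of a state be its position, counted from $0$, in the list
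\[
C_s,\ \{A_s,B_s\},\ \dots,\ C_1,\ \{A_1,B_1\},\ Z .
\]
Let $(d_1,d_2,d_3)$ be $(x,0,y'+v)$ in $A_k$, and $(x,1,y)$ in $B_k$. Let it be $(0,0,\sum_\zeta\zeta')$ in $C_k$, and $(0,0,g)$ in $Z$. By inspection, every instruction decreases $(\nu,\text{stage},d_1,d_2,d_3)$ lexicographically. The last four entries are nonnegative and less than $\beta=N+2s+2$. So every instruction decreases
\[
\mu=\nu\beta^4+\text{stage}\cdot\beta^3+d_1\beta^2+d_2\beta+d_3 .
\]

In each state, $\mu$ is an integer polynomial in the registers. Add the invariant $(2+N)^e$, with $e$ so large that all coefficients become nonnegative in every state. The resulting function still decreases. A monomial in the registers, restricted to one state, counts the homomorphisms from a one-vertex tile with that state loop and one loop for each factor. So the function agrees on all configurations with a measure given by weighted tiles.
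\end{proof}

\begin{cor}
For every semi-decidable sufficient condition for decreasingness, there is a system that has a decreasing measure, but that meets the condition for no choice of weighted tiles.
\end{cor}
\begin{proof}
Otherwise the problem of Theorem~\ref{thm:sigma2} would be in $\Sigma^0_1$.
\end{proof}

\section{Related Work}\label{sec:related}

The closest work is that of Overbeek and Endrullis~\cite{OE24}. We take from it the measures, and the idea of analyzing an occurrence in $G_R$ by pulling it back along $g_R$. Their conditions ask that this pullback contain a copy of the tile. We use it only to locate the support, which is why adhesivity is not needed and why different tiles can compensate for one another.

Qiu~\cite{Qiu25a} gives another sufficient condition for weighted subgraph counts, for injective DPO rules on multigraphs. It is developed further in the thesis~\cite{Qiu25b}, which also considers antipatterns. For twin-free tiles without antipatterns, Theorem~\ref{thm:main}(2) shows that the balance criterion succeeds whenever that condition does. We do not claim such an inclusion for other tiles.

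Weighted type graphs~\cite{BKNZ15,EO26} count morphisms out of the host graph instead of into it. They form a different family of measures, about which our completeness result says nothing.

In stochastic rewriting, the expected change of a pattern count is expanded into finitely many other pattern counts~\cite{BDG20,DHHS20}. Lemma~\ref{lem:sum} is an analogue for a single \pbpo{} step. Requiring nonnegative balances resembles the absolute positiveness test for polynomials~\cite{HJ98}, and the coefficientwise comparison of provenance polynomials in database theory~\cite{Gre11}. Blow-ups are a standard tool in subgraph counting~\cite{Lov12}.

The encoding of polynomials by stars in Theorem~\ref{thm:check} follows the reduction of Ioannidis and Ramakrishnan for query containment under bag semantics~\cite{IR95}. See~\cite{HN11} for a related result on densities, and~\cite{KLM26} for decidable cases of bag containment. What is added here is the restriction to one parallel pair, which matches Theorem~\ref{thm:main}(2). Reductions from mortality, as in Theorem~\ref{thm:findtf}, are known from boundedness problems for Datalog~\cite{HKMV95}. For term rewriting, the existence of polynomial and even linear interpretations is undecidable~\cite{MMT23}.

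\section{Conclusion and Future Work}\label{sec:conclusion}

For twin-free tiles, linear inequalities in the weights characterize the decreasing \pbpo{} rules in every locally finite quasitopos. For other tiles the same inequalities remain sufficient, and no decidable criterion can be exact. Finding tiles is undecidable in both cases.

Several questions remain. We do not know whether Theorem~\ref{thm:sigma2} holds for injective DPO rules, since its proof uses the global tests that \pbpo{} provides. Proposition~\ref{prop:anti} gives only a sufficient condition, and it would be useful to identify classes of antipatterns for which it is also necessary. Finally, we have not implemented the criterion, and its practical cost has yet to be assessed.

\end{document}
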